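\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hop}{\mathbb{H}}
\newcommand{\Top}{\mathbb{T}}
\newcommand{\proj}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\noise}{\sigma_\varepsilon}
\newcommand{\RF}{R_{\rm RF}}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
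\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Generalization error of random features methods at all widths:\\ hypercontractivity and leverage score concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider ridge regression with $N$ random features, fitted to $n$ samples. Mei, Misiakiewicz and Montanari determined its test error for hypercontractive feature maps, provided the kernel has a spectral gap and $n$ and $N$ are polynomially separated. A formula for the error that needs neither restriction is known. It has been proved under a Hanson--Wright inequality, which excludes the standard nonlinear examples, and on the sphere for positive regularization and randomized targets.

We prove this formula for general feature maps, with no spectral gap and for every ratio $N/n$. The hypotheses are an $L^4$--$L^2$ inequality on the leading eigenfunctions, moment bounds on the remaining part of the feature map, and concentration of the ridge leverage scores. No other quadratic form has to concentrate. The result contains the theorem of Mei, Misiakiewicz and Montanari. On the sphere and the hypercube it covers all polynomial scalings, deterministic targets and minimum norm interpolation, except at the interpolation threshold, where we show that the error with noisy labels diverges. This answers two questions of Hu, Lu and Misiakiewicz.
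\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Consider a regression problem with $n$ independent samples $y_i=f(x_i)+\varepsilon_i$. Random features ridge regression (RFRR) draws independent weights $\theta_1,\dots,\theta_N$ and fits a linear combination of the functions $\sigma(\,\cdot\,;\theta_j)$ by least squares, with a ridge penalty $\lambda\ge0$. For $N=\infty$ it becomes kernel ridge regression (KRR).

Mei, Misiakiewicz and Montanari \cite{MMM} studied this method for an abstract feature map $\sigma$. Their main theorem says that RFRR learns the projection of $f$ on the leading eigenfunctions of the kernel, and nothing else. It rests on hypotheses of two kinds. The first kind concerns concentration: the leading eigenfunctions are hypercontractive, and the diagonal of the truncated kernel is nearly constant. The second kind restricts the regime: one of $n,N$ exceeds the other by a polynomial factor, and the smaller one falls inside a polynomially wide gap of the spectrum. These restrictions confine the theorem to the plateaus of the learning curve. Three questions remain.
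\begin{itemize}
\item[{\sf Q1.}] What is the test error of a hypercontractive feature map when there is no gap, or when $N$ is comparable to $n$?
\item[{\sf Q2.}] Do hypotheses of the first kind still suffice in these regimes, or must all quadratic forms in the eigenfunctions concentrate?
\item[{\sf Q3.}] Does the answer hold for deterministic targets and down to $\lambda=0$?
\end{itemize}

\subsection{Summary of main results}

Let $s_k$ be the eigenvalues of the kernel and $\psi_k$ its eigenfunctions. The relevant eigenvalue scale is the solution $\mu_*$ of
\begin{equation}\label{eq:mu}
\lambda=n\mu\Big(1-\frac{D_1(\mu)}{n}\Big)\Big(1-\frac{D_1(\mu)}{N}\Big),\qquad
D_1(\mu):=\sum_k\frac{s_k}{s_k+\mu}\le \min(n,N).
\end{equation}
Informally, we make the following assumptions, on the side of the covariates and on the side of the weights. Section \ref{sec:ass} states them precisely.
\begin{enumerate}
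\item \emph{Hypercontractivity.} The $L^4$ and $L^2$ norms are comparable on a space of leading eigenfunctions, and the rest of $\sigma$ satisfies moment bounds.
\item \emph{Concentration of leverage scores.} For $\mu$ of order $\mu_*$, the function $\sum_k \frac{s_k}{s_k+\mu}\psi_k(x)^2$ is within $o(n)$ of its mean, for most $x$.
\item \emph{Stability.} Either $\lambda$ is not negligible, or $N/n$ stays away from $1$ and the infinite-width kernel regularizes itself.
\end{enumerate}
Theorem \ref{thm:main} shows that the test error is then given by the deterministic quantity $\sR$ of Eq.~\eqref{eq:R}. This has several consequences.

\begin{description}
\item[The spectral gap is not needed.] Under the remaining hypotheses of \cite{MMM} we obtain the risk for every $\lambda\ge0$ (Corollary \ref{cor:nogap}). Removing the gap was proposed in \cite[Section 1.2]{MMM}. Without it, $n$ and $N$ no longer play symmetric roles.
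\item[One quadratic form is enough.] Only the leverage score has to concentrate, and in general it has to (Remark \ref{rem:b}). This condition holds automatically whenever a symmetry of $\sigma$ acts transitively.
\item[The sphere and the hypercube.] We treat all polynomial scalings and all $\lambda\ge0$ (Theorem \ref{thm:sphere}). Targets are deterministic and need only satisfy a Lindeberg condition, which cannot be dropped.
\item[Optimal overparametrization.] For interpolation on a plateau of the spherical model, $N/n\to\infty$ is necessary and sufficient to match KRR. No polynomial or logarithmic factor is needed; see Eq.~\eqref{eq:plateau}.
\end{description}
Our statements are asymptotic and give no rate. For negligible $\lambda$, the general theorem assumes a lower bound on the infinite-width kernel matrix. We verify that bound in Corollary \ref{cor:nogap} and Theorem \ref{thm:sphere}. The corresponding bound at finite width is proved in general.

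\subsection{Related literature}

The formula \eqref{eq:R} is not new. It was derived heuristically by Simon, Karkada, Ghosh and Belkin \cite{SKGB}. Defilippis, Loureiro and Misiakiewicz \cite{DLM} proved it for $\lambda>0$, with a non-asymptotic multiplicative error bound, when the eigenfunctions satisfy a Hanson--Wright inequality; see \cite{WCMM} for a two-stage version. They note that their hypothesis does not cover the sphere or the hypercube, and leave these cases and $\lambda=0$ open. Our error bound is weaker than theirs, and it applies to a much larger class of features.

On the sphere, Mei and Montanari \cite{MM} treated $n,N\asymp d$. Hu, Lu and Misiakiewicz \cite{HLM} treated all polynomial scalings, for $\lambda>0$ and targets with random high-frequency coefficients. They conjectured that their result holds for fixed targets, and left open whether the limits $\lambda\to0$ and $d\to\infty$ commute. Theorem \ref{thm:sphere} and Remark \ref{rem:f} address both points. Wang and Zhu \cite{WZ} compare RFRR with KRR when $N/n$ grows polylogarithmically.

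For linear ridge regression and KRR, dimension-free equivalents are due to Cheng and Montanari \cite{CM} and to Misiakiewicz and Saeed \cite{MS}; the latter are applied to anisotropic Gaussian data in \cite{RWL}. These works assume that all quadratic forms in the leading eigenfunctions concentrate. This is the usual hypothesis for covariance matrices with dependent coordinates, from \cite{BZ} to the local laws of \cite{FMPW}. It is necessary if the Marchenko--Pastur law is to hold for every projection of the covariates \cite{Yas}, but not for a single distribution \cite{Ada}.

Our proof uses several known tools. Leave-one-out identities, combined with a contraction argument for the expected resolvent, appear in \cite{LC} under concentration of measure. Our lower bounds on eigenvalues use the small-ball method of Koltchinskii and Mendelson \cite{KM}, applied to a fresh batch of samples. Ridge leverage scores come from \cite{AM}. Conditioning first on the weights follows \cite{DLM}, and obtaining the risk as the derivative of a perturbed objective is a standard device. The main new step is Proposition \ref{prop:main}. It uses the randomness of the other samples to average the quadratic form that arises in the leave-one-out identity, so that only the leverage score needs to concentrate.

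\subsection{Notations}

All objects depend on an index $d\to\infty$, which we suppress. We write $m=\min(n,N)$ and $M=\max(n,N)$, and always assume $m\to\infty$. The positive constants $c,C$ do not depend on $d$. The symbols $\oP,\OP$ denote bounds in probability. We use $\|\cdot\|_p$ for $L^p$ norms, $|\cdot|$ for Euclidean and abstract Hilbert norms, and $\|\cdot\|$ for the operator norm. Numbered results of \cite{MMM} refer to its January 2021 arXiv version.

\section{Generalization error of random features ridge regression}

\subsection{The model and its deterministic equivalent}

Let $(\cX,\nu)$ and $(\Omega,\tau)$ be Polish probability spaces. Let $\sigma\in L^2(\nu\otimes\tau)$ have singular value decomposition
\[
\sigma(x;\theta)=\sum_k\sqrt{s_k}\,\psi_k(x)\phi_k(\theta),\qquad s_1\ge s_2\ge\dots>0 .
\]
The associated kernels are $H(x,x')=\E_\theta[\sigma(x;\theta)\sigma(x';\theta)]$ and $U(\theta,\theta')=\E_x[\sigma(x;\theta)\sigma(x;\theta')]$. We write $\Hop$ for the operator on $L^2(\nu)$ with kernel $H$.

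Let $x_i\sim\nu$, $\varepsilon_i\sim{\sf N}(0,\noise^2)$ for $i\le n$, and $\theta_j\sim\tau$ for $j\le N$, all independent, with $\noise\ge0$. Let $y_i=f(x_i)+\varepsilon_i$ with $f\in L^2(\nu)$. The estimator and its test error are defined by
\[
g_a=\frac1{\sqrt N}\sum_{j\le N}a_j\sigma(\,\cdot\,;\theta_j),\qquad
\hat a_\lambda=\arg\min_{a\in\R^N}\Big\{\sum_{i\le n}(y_i-g_a(x_i))^2+\lambda|a|^2\Big\},\qquad
\RF=\|f-g_{\hat a_\lambda}\|_2^2 .
\]
For $\lambda=0$ we take the minimizer of least norm, and assume that $\Hop$ has rank larger than $m$. The predictor is the same as in \cite{MMM}. We will use the matrices $\bH=(H(x_i,x_j))_{i,j\le n}$, $\bU=(U(\theta_i,\theta_j))_{i,j\le N}$ and $\bZ=(\sigma(x_i;\theta_j))_{i\le n,j\le N}$.

On the set $\{\mu:D_1(\mu)\le m\}$, the right side of the equation in \eqref{eq:mu} is continuous and strictly increasing, and there is a unique solution $\mu_*>0$. For $r=1,2$ put
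\[
D_r(\mu)=\sum_k\Big(\frac{s_k}{s_k+\mu}\Big)^r,\qquad F_r(\mu)=\big\langle f,\mu^r(\Hop+\mu)^{-r}f\big\rangle .
\]
With all quantities evaluated at $\mu_*$, the deterministic equivalent is
\begin{equation}\label{eq:R}
\sR=\frac{\chi F_1+(1-\chi)F_2+\Upsilon\noise^2}{1-\Upsilon},\qquad
\chi=\frac{D_1-D_2}{N-D_2},\qquad \Upsilon=\frac{\chi D_1+(1-\chi)D_2}{n}.
\end{equation}
This is a rearrangement of the formula in \cite{DLM}, where $\mu_*$ is called $\nu_2$.

\subsection{Assumptions}\label{sec:ass}

The leverage scores are the functions
\[
\ell_\mu(x)=\sum_k\frac{s_k}{s_k+\mu}\psi_k(x)^2,\qquad \tilde\ell_\mu(\theta)=\sum_k\frac{s_k}{s_k+\mu}\phi_k(\theta)^2 .
\]
Both have mean $D_1(\mu)$. Given a set $S$ of indices, $\proj$ denotes the orthogonal projector onto the closed span of $(\psi_k)_{k\in S}$ in $L^2(\nu)$, and also onto that of $(\phi_k)_{k\in S}$ in $L^2(\tau)$. We write $g_>=g-\proj g$. The kernels $\sigma_>,H_>,U_>$ are obtained by keeping only the indices $k\notin S$.

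\begin{assumption}[Hypercontractivity and leverage scores]\label{ass:main}
There is a set $S$ such that the following hold.
\begin{itemize}
\item[(a)] (Hypercontractivity.) $\|\proj g\|_4\le C\|\proj g\|_2$ for all $g\in L^2(\nu)$ and all $g\in L^2(\tau)$.
\item[(b)] (Leverage scores.) For each fixed $r>0$ and $\mu=r\mu_*$, with $x\sim\nu$ and $\theta\sim\tau$,
\[
\ell_\mu(x)=D_1(\mu)+\oP(n),\qquad \tilde\ell_\mu(\theta)=D_1(\mu)+\oP(N).
\]
\item[(c)] (High degree part.) One of the following two conditions holds.
\begin{itemize}
\item[(c1)] We have $\sigma_>\in L^4$, $\|H_>\|_4+\|U_>\|_4=O(\mu_*)$, and
\[
\max_{i\le n}\|\sigma_>(x_i;\,\cdot\,)\|_4^2=\OP(n\mu_*),\qquad \max_{j\le N}\|\sigma_>(\,\cdot\,;\theta_j)\|_4^2=\OP(N\mu_*).
\]
\item[(c2)] We have $\sup_{k\notin S}s_k=o(\mu_*)$. For some fixed integer $q\ge2$, point (a) holds with $L^{2q}$ in place of $L^4$, and $\Gamma:=m+\|\sigma_>\|_{2q}^2/\mu_*$ satisfies $\Gamma M^{1/q}\log M=o(M)$.
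\end{itemize}
\end{itemize}
\end{assumption}

Condition (c1) allows any ratio $N/n$. Condition (c2) forces $M/m\to\infty$; we include it because it follows from the hypotheses of \cite{MMM}. The second assumption keeps the problem away from the peaks of the learning curve.

\begin{assumption}[Stability]\label{ass:stab}
One of the following holds.
\begin{itemize}
\item[(I)] (Regularized regime.) $\lambda\ge c\,n\mu_*$. Equivalently, $D_1(\mu_*)/m$ is bounded away from $1$.
\item[(II)] (Self-regularized regime.) $M\ge(1+c)m$ and $D_2(\mu_*)\le(1-c)m$. Moreover, with probability tending to one, $\bH\succeq c\,n\mu_*I$ if $n<N$, and $\bU\succeq c\,N\mu_*I$ if $N<n$.
\end{itemize}
\end{assumption}

\subsection{A general theorem}

\begin{theorem}[Generalization error of RFRR]\label{thm:main}
Let Assumption \ref{ass:main} hold.
\begin{itemize}
\item[(a)] Under Assumption \ref{ass:stab}, for every fixed $\eta>0$,
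\[
|\RF-\sR|=\oP(1)\cdot\cE,\qquad \cE:=F_1(\mu_*)+\noise^2+\|f_>\|_{2+\eta}^2 .
\]
\item[(b)] If instead $N/n\to1$, $\lambda=o(n\mu_*)$, $D_2(\mu_*)\le(1-c)m$ and $\noise>0$, then $\RF/\noise^2\to\infty$ in probability.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:main}. Note that $F_1\le\|f\|_2^2$, and that $F_1$ is small when most of $f$ is learned. The error is multiplicative whenever $\cE=O(\sR)$.

We next specialize to the setting of \cite{MMM}. Let $k_0$ be an index and $\kappa=\sum_{k>k_0}s_k$. The following hypotheses, with $\delta,\delta_0>0$ and $q$ fixed and with $S=\{1,\dots,u\}$ for some $u\ge k_0$, are among those of \cite[Theorem 1]{MMM}.
\begin{itemize}
\item[(M1)] Assumption \ref{ass:main}(a) holds with $L^4$ replaced by $L^p$, for every fixed $p<\infty$.
\item[(M2)] $M^{2+\delta}\sum_{k>u}s_k^2\le(\sum_{k>u}s_k)^2$.
\item[(M3)] $\|\sigma_>\|_{2q}\le Cm^{\delta_0}\|\sigma_>\|_2$ and $m^{1+2\delta_0}M^{1/q}\log M=o(M)$.
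\item[(M4)] If $n<N$, then $\max_{i\le n}|\sum_{k>k_0}s_k\psi_k(x_i)^2-\kappa|=\oP(\kappa)$. If $N<n$, the same holds for $\phi_k$ and $(\theta_j)_{j\le N}$.
\item[(M5)] $k_0\le m^{1-\delta}$ and $m^{1+\delta}s_{k_0+1}\le\kappa$.
\end{itemize}
Let $\proj_{>k_0}$ be the projector orthogonal to $\psi_1,\dots,\psi_{k_0}$.

\begin{corollary}[No spectral gap]\label{cor:nogap}
Assume (M1)--(M5). Let $\lambda\ge0$ be arbitrary and put $\mu=\lambda/n+\kappa/m$. Up to an error $\oP(1)\cdot(\|f\|_2^2+\noise^2+\|\proj_{>k_0}f\|_{2+\eta}^2)$,
\[
\RF=\begin{cases}
F_2(\mu)&\text{if }n<N,\\[3pt]
\dfrac{\kappa}{N\mu}\,F_1(\mu)+\Big(1-\dfrac{\kappa}{N\mu}\Big)F_2(\mu)&\text{if }N<n.
\end{cases}
\]
\end{corollary}

Theorem 1 of \cite{MMM} also assumes the gap $s_{k_0}\ge\kappa/m^{1-\delta}$, and $\lambda=o(n\kappa/m)$. Then $F_1(\mu)$ and $F_2(\mu)$ both equal $\|\proj_{>k_0}f\|_2^2+o(\|f\|_2^2)$, and we recover that theorem. Without a gap the two cases differ. At $\lambda=0$, a lack of samples leaves the fraction $(\mu/(s_k+\mu))^2$ of the energy along $\psi_k$ unlearned, while a lack of features leaves the larger fraction $\mu/(s_k+\mu)$.

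\subsection{Examples: the sphere and the hypercube}

Let $\cX=\Omega$ be the sphere $\mathbb{S}^{d-1}(\sqrt d)$ or the hypercube $\{-1,1\}^d$, with the uniform measure, and let $\sigma(x;\theta)=\bar\sigma_d(\ip{x}{\theta}/\sqrt d)$. The harmonics of degree $k$ span an eigenspace of $\Hop$. Denote its dimension by $B_k$ and its eigenvalue by $\bar s_k$.

\begin{theorem}[RFRR on the sphere and the hypercube]\label{thm:sphere}
Assume that, for fixed $L,\delta>0$,
\begin{equation}\label{eq:sph}
m\le d^L,\qquad \|\sigma\|_4\le C,\qquad \sum_{k:\,B_k\ge m^{1+\delta}}\bar s_kB_k\ge c .
\end{equation}
Let $\|f\|_2+\noise\le C$, and suppose that
\begin{equation}\label{eq:lind}
\E\big[f(x)^2\mathbf 1\{f(x)^2>\eps n\}\big]\to0\qquad\text{for every }\eps>0 .
\end{equation}
\begin{itemize}
\item[(a)] If $\lambda\ge c\,n/m$, or if $|N/n-1|\ge c$ and $\lambda\ge0$ is arbitrary, then $\RF-\sR\to0$ in probability.
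\item[(b)] If $N/n\to1$, $\lambda\to0$ and $\noise\ge c$, then $\RF\to\infty$ in probability.
\end{itemize}
\end{theorem}

Every sequence $(n,N,\lambda)$ has a subsequence in one of these two regimes. For fixed $k$ and a fixed continuous activation of at most exponential growth, $\bar s_kB_k$ converges to the square of the normalized $k$-th Hermite coefficient \cite[Appendix E]{MMM}. Hence, whenever $m$ grows polynomially, \eqref{eq:sph} holds for every such activation that is not a polynomial, including the ReLU. Condition \eqref{eq:lind} holds if $\|f\|_{2+\eta}$ is bounded.

As an illustration, take the sphere with $\lambda=0$, $M\ge(1+c)m$ and $d^{k_1}\ll m\ll d^{k_1+1}$, and suppose $\bar s_kB_k\ge c$ for $k\le k_1$. Let $F$ be the squared distance from $f$ to the polynomials of degree at most $k_1$. Then $\mu_*\asymp1/m$, $D_1=m$, $D_2=o(m)$ and $F_1,F_2=F+o(1)$, so that
\begin{equation}\label{eq:plateau}
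\RF=F+\frac{m}{M-m}\,(F+\noise^2)+\oP(1).
\end{equation}
If $F+\noise^2\ge c$, the conclusion $\RF=F+\oP(1)$ of \cite{MMM} therefore holds exactly when $M/m\to\infty$.

\begin{remark}[The condition on the target]\label{rem:f}
Boundedness in $L^2$ cannot replace \eqref{eq:lind}. On the sphere take $N=2n$, a fixed $\lambda\ge0$, $\noise=0$ and $f=\sqrt n\,\mathbf 1_B$ with $\nu(B)=1/n$. With probability tending to $1/e$ all labels vanish, and then $\RF=1$. On the other hand, with $S$ as in Appendix \ref{app:sphere}, duality gives $\|\proj f\|_2\le C\|f\|_{4/3}\to0$, and $s_k=o(\mu_*)$ for $k\notin S$. Thus $F_1,F_2\to1$. Since $\Upsilon\ge D_1^2/(nN)\ge c$, the prediction $\sR=(1+o(1))/(1-\Upsilon)$ stays away from $1$. So the conjecture of \cite{HLM} holds under \eqref{eq:lind}, and fails for general bounded sequences in $L^2$.
\end{remark}

\begin{remark}[The condition on the leverage scores]\label{rem:b}
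Assumption \ref{ass:main}(b) cannot be dropped. Take the spherical model with $n=\lfloor d^{3/2}\rfloor$, $N=2n$ and $f=0$. Append to $x$ a fair bit $b\in\{0,1\}$, and use the features $b\,\sigma(x;\theta)$. Conditions (a), (c1) and (I) hold for fixed $\lambda>0$. Only about $n/2$ samples have nonzero features, and the predictor vanishes on half of the space. By Theorem \ref{thm:sphere}, the test error tends to $\noise^2/6$ as $d\to\infty$ and then $\lambda\to0$, whereas $\sR$ tends to $\noise^2$.
\end{remark}

Our last example has no restriction on the decay of the spectrum.

\begin{corollary}[Polynomial features on the hypercube]\label{cor:poly}
On $\{-1,1\}^d$, let $\sigma(x;\theta)=h(x_1\theta_1,\dots,x_d\theta_d)$, where $h$ is any polynomial of degree at most $L$ and $L$ is fixed. Then Assumption \ref{ass:main} holds for all $n,N,\lambda$, and Theorem \ref{thm:main} applies.
\end{corollary}

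\begin{proof}
The eigenfunctions are monomials of degree at most $L$, so the leverage scores are constant. Take all indices in $S$. Then $\sigma_>=0$, and (a) is Bonami's inequality \cite{Bon}.
\end{proof}

This includes anisotropic models with power law spectra. General quadratic forms need not concentrate here. For example, if $n\asymp d$ and the leading eigenfunctions include $x_j$ and $x_1x_j$ for all $j\ge2$, then the form $\sum_{j\ge2}x_j\cdot x_1x_j=(d-1)x_1$ fluctuates at order $n$.

\section{Generalization error of kernel machines}

For KRR with kernel $H$, set $N=\infty$ in \eqref{eq:mu} and \eqref{eq:R}. Thus $\lambda=\mu_*(n-D_1)$, $\chi=0$ and $\Upsilon=D_2/n$. Only hypotheses on the covariates remain.

\begin{theorem}[Generalization error of KRR]\label{thm:krr}
Assume the parts of Assumption \ref{ass:main}(a),(b) that concern $L^2(\nu)$, and that $\|H_>\|_4=O(\mu_*)$ or $\sup_{k\notin S}s_k=o(\mu_*)$. Let Assumption \ref{ass:stab} hold with $N=\infty$. Then the test error of KRR equals
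\[
\frac{nF_2(\mu_*)+D_2(\mu_*)\noise^2}{n-D_2(\mu_*)}+\oP(1)\cdot\cE .
\]
\end{theorem}

Unlike \cite[Theorem 4]{MMM}, this allows a number of order $n$ of eigenvalues at or above the scale $\mu_*$. Unlike \cite{MS}, it requires the concentration of no quadratic form other than $\ell_\mu$.

\appendix

\section{Empirical quadratic forms}\label{app:prop}

This appendix proves the random matrix statement on which the rest of the paper is based. Its notation is self-contained.

\subsection{Assumptions and proposition}

Let $\cK$ be a separable Hilbert space. Let $\xi$ be a random continuous linear functional on $\cK$ with $\E\|\xi\|^2<\infty$, and let $\xi_1,\dots,\xi_n$ be independent copies, with $n\to\infty$. Let $P$ be a nonnegative quadratic form and let $p\in[0,1-c]$. Define
\[
Q(w)=\E\,\xi(w)^2+P(w),\qquad \hat Q(w)=\frac1n\sum_{i\le n}\xi_i(w)^2+(1-p)P(w).
\]
We assume that $\sqrt Q$ is an equivalent norm on $\cK$, with constants that may depend on $d$. The \emph{leverage} is $\ell=\sup_{Q(w)\le1}\xi(w)^2$, and we put $e=|\ell/n-p|$. We consider three conditions.
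\begin{itemize}
\item[(U)] $e\to0$ in probability. Uniformly over $Q(w)\le1$, we can write $\xi(w)=\xi'+\xi''$ with $\|\xi'\|_{2+\eta}\le C$ and $\|\xi''\|_2=o(1)$, where $\eta>0$ is fixed.
\item[(W)] $\omega:=\sup_{Q(w)\le1}\E[\xi(w)^2\min\{1,\xi(w)^2/n+e\}]\to0$. Moreover $\P(|\xi(w)|\ge c)\ge c$ whenever $Q(w)=1$ and $P(w)\le c$.
\item[(R)] $p\to0$ and $\E\max_{i\le n}\ell_i=o(n/\log n)$, where $\ell_i$ is the leverage of $\xi_i$.
\end{itemize}

\begin{proposition}\label{prop:main}
Assume one of (U), (W), (R). Then:
\begin{itemize}
\item[(a)] $\sup_{w\ne0}Q(w)/\hat Q(w)=\OP(1)$. For this it suffices that (U) or (W) hold with $e=(\ell/n-p)_+$.
\item[(b)] For every deterministic continuous linear functional $L\neq0$,
\[
\min_{L(w)=1}\hat Q(w)=(1-p+\oP(1))\min_{L(w)=1}Q(w).
\]
\end{itemize}
Under (R) we also have $\sup_{w\ne0}|\hat Q(w)/Q(w)-1|=\oP(1)$.
\end{proposition}

The bounds in the proof depend only on $n$ and on the constants and $o(1)$ terms in the hypotheses. We may therefore apply the proposition conditionally, when those constants and their inverses are $\OP(1)$ and those terms are $\oP(1)$.

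We also record an elementary identity. Let $\ell_0$ be the leverage of the restriction of $\xi$ to a closed hyperplane. If $w^\circ$ is $Q$-orthogonal to the hyperplane and $Q(w^\circ)=1$, then
\begin{equation}\label{eq:add}
\ell=\ell_0+\xi(w^\circ)^2,\qquad \E\,\xi(w^\circ)^2\le1 .
\end{equation}
Adding a coordinate thus changes $\ell/n$ by $\oP(1)$.

\subsection{Proof of Proposition \ref{prop:main}}

Use $Q$ as the squared norm of $\cK$ and write $\xi(w)=\ip wz$. Then $\ell=|z|^2$. If $\Sigma=\E zz^\sT$, the operator of $P$ is $\Lambda=I-\Sigma\succeq0$. The operator of $\hat Q$ is $\hat\Sigma+(1-p)\Lambda$, where $\hat\Sigma=n^{-1}\sum_iz_iz_i^\sT$.

\step{Step 1. Reduction to (W).}
Rudelson's inequality \cite[Theorem 5.48]{Ver} gives $\E\|\hat\Sigma-\Sigma\|\le\max(\zeta,\zeta^2)$, where $\zeta^2=C\,\E\max_i|z_i|^2\cdot(\log n)/n$. The bound is dimension-free, so it extends to $\cK$ by finite-dimensional approximation. Under (R) it gives the last claim, and hence (a) and (b).

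Under (U), H\"older's inequality shows that, for every random variable $0\le\Delta\le1$ and $Q(w)\le1$,
\[
\E[\xi(w)^2\Delta]\le2C^2(\E\Delta)^{\eta/(2+\eta)}+o(1).
\]
The choice $\Delta=\min\{1,\xi(w)^2/n+e\}$ gives $\omega\to0$. If $Q(w)=1$ and $P(w)\le1/2$, take $\Delta=\mathbf 1\{|\xi(w)|\ge1/2\}$. The left side is then at least $1/4$, so $\E\Delta$ is bounded below. Thus (U) implies (W), which we assume from now on. Until Step 5, we let $e$ denote $(\ell/n-p)_+$.

\step{Step 2. An equation for the expected resolvent.}
Fix $t\in(0,1]$ and put $A=(1-p)\Lambda+tI$ and $R=R_t=(\hat\Sigma+A)^{-1}$. Let $R_-$ be the same operator with the term $z_1z_1^\sT/n$ removed, and let $\bar R=\E R_-$. All these operators have norm at most $1/t$. For a unit vector $v$, the Sherman--Morrison formula gives
\[
0\le v^\sT(R_--R)v\le\min\{1/t,\ \ip{R_-v}{z_1}^2/n\}.
\]
Since $R_-v$ is independent of $z_1$, we get $\|\E R-\bar R\|\le1/(nt^2)$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} and the bound $n\min(1,x/n)^2\le x\min(1,x/n)$ give
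\begin{equation}\label{eq:var}
{\rm Var}(v^\sT Rv)\le\omega/t^4,\qquad\text{and likewise}\qquad{\rm Var}(v^\sT R_-v)\le\omega/t^4 .
\end{equation}

Put $\hat\delta=z_1^\sT R_-z_1/n$ and $\delta(z)=z^\sT\bar Rz/n$. Applying \eqref{eq:var} conditionally on $z_1$, in the direction of $z_1$, we obtain
\begin{equation}\label{eq:key}
\E\big[(\hat\delta-\delta(z_1))^2\,\big|\,z_1\big]\le\omega t^{-4}|z_1|^4/n^2 .
\end{equation}
This bound takes the place of the concentration of general quadratic forms.

By exchangeability and the Sherman--Morrison formula,
\[
I=\E[R\hat\Sigma]+\E[R]A=\E\Big[\frac{R_-z_1z_1^\sT}{1+\hat\delta}\Big]+\E[R]A .
\]
Let $B=\E[zz^\sT/(1+\delta(z))]$. Replacing $\hat\delta$ by $\delta(z_1)$ turns the first term on the right into $\bar RB$. By Cauchy--Schwarz, the error has operator norm at most
\[
\frac1t\sup_{|v|=1}\E\big[\ip v{z_1}^2\min\{1,(\hat\delta-\delta(z_1))^2\}\big]^{1/2}\le\frac1t\Big(\frac{4\omega}{t^4}+\omega\Big)^{1/2}.
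\]
Here we used \eqref{eq:key} on the event $|z_1|^2\le2n$, and $e\ge1$ on its complement. Since $B+A\succeq tI$, we conclude that
\begin{equation}\label{eq:dyson}
\|\bar R-(B+A)^{-1}\|=o(1).
\end{equation}

\step{Step 3. Upper bound on the expected resolvent.}
Let $\rho=\|\bar R\|\le1/t$. Then $\delta(z)\le\rho p+\rho e$, and therefore
\[
\frac1{1+\delta(z)}\ge\frac1{1+\rho p}-\frac{\min(1,e)}t,\qquad B\succeq\frac{\Sigma}{1+\rho p}-\frac\omega t\,I .
\]
For large $d$ we have $\omega\le t^2$. As $\Sigma+\Lambda=I$, this gives $B+A\succeq\min\{(1+\rho p)^{-1},1-p\}I$. By \eqref{eq:dyson}, $\rho\le\max\{1+\rho p,(1-p)^{-1}\}+o(1)$. Since $p\le1-c$, it follows that
\begin{equation}\label{eq:up}
\|\E R_t\|\le\frac1{1-p}+o(1).
\end{equation}
The leading term does not depend on $t$.

\step{Step 4. Proof of (a).}
Split the sample into batches of sizes $n_1=\lceil(1-c/2)n\rceil$ and $n_2=n-n_1$, with empirical second moments $\hat\Sigma_1$ and $\hat\Sigma_2$. Steps 2 and 3 apply to the first batch, with $p_1=pn/n_1\le1-c/2$ in place of $p$ and with $\omega$ at most doubled. Fix $t\le c$ and let $R=(\hat\Sigma_1+(1-p_1)\Lambda+tI)^{-1}$. Then $\|\E R\|\le3/c$ for large $d$.

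The directions that the first batch fails to control are
\[
V=\{v:\ |v|=1,\ v^\sT(\hat\Sigma_1+\Lambda)v\le t\}.
\]
They satisfy $v^\sT R^{-1}v\le2t$ and $P(v)\le c$. Let $z'=z\mathbf 1\{|z|^2\le2n\}$ and $\varphi(x)=\min(|x|,c)$. For $v\in V$, condition (W) gives $\P(|\ip v{z'}|\ge c)\ge c-\omega/c^2$, so $\E\varphi(\ip v{z'})\ge c^2/2$ for large $d$.

Condition on the first batch and apply the symmetrization and contraction inequalities \cite[Chapter 11]{BLM} to the second. With independent random signs $\eps_i$,
\begin{align*}
\E\sup_{v\in V}\Big|\frac1{n_2}\sum_{i>n_1}\varphi(\ip v{z_i'})-\E_z\varphi(\ip v{z'})\Big|
&\le4\sqrt{2t}\;\E\Big|R^{1/2}\frac1{n_2}\sum_{i>n_1}\eps_iz_i'\Big|\\
&\le4\Big(\frac{2t\cdot\|\E R\|\cdot2n}{n_2}\Big)^{1/2}\le C\sqrt t .
\end{align*}
Hence, with probability at least $1-C'\sqrt t$, the empirical mean of $\varphi$ is at least $c^2/4$ for all $v\in V$. On this event $v^\sT\hat\Sigma_2v\ge c^4/16$ on $V$. Unit vectors outside $V$ satisfy $v^\sT(\hat\Sigma_1+\Lambda)v>t$. Thus $\hat\Sigma+\Lambda\succeq\min(t/2,c')I$, with $c'$ and $C'$ independent of $t$. Since $t$ is arbitrary and $1-p\ge c$, this proves (a).

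\step{Step 5. Proof of (b).}
Now let $e=|\ell/n-p|$, and return to the notation of Step 2. Let $r\in[0,1/t]$ be the bottom of the spectrum of $\bar R$. Then $\delta(z)\ge rp-re$, and as in Step 3,
\[
B+A\preceq\big(\max\{(1+rp)^{-1},1-p\}+t+o(1)\big)I .
\]
The maximum is at least $c$. So \eqref{eq:dyson} gives $r\ge\min\{1+rp,(1-p)^{-1}\}-t/c^2-o(1)$, and hence $r\ge(1-p)^{-1}-t/c^3-o(1)$. Together with \eqref{eq:var} and \eqref{eq:up}, this shows that
\[
|v^\sT R_tv-(1-p)^{-1}|\le t/c^3+\oP(1)
\]
for every deterministic unit vector $v$. By (a), $\|R_0-R_t\|\le t\|R_0\|^2=t\,\OP(1)$. Letting $t\to0$ after $d\to\infty$ gives $v^\sT R_0v=(1-p)^{-1}+\oP(1)$. Finally, if $L=\ip v{\cdot}$ with $|v|=1$, the two minima in (b) are $1/(v^\sT R_0v)$ and $1$. \qed

\section{Generalization error of random features: proof of Theorem \ref{thm:main}}\label{app:main}

It suffices to find, in every subsequence, a further subsequence along which the claim holds. We pass to subsequences without comment; in particular, we may assume that $N-n$ has a constant sign. For fixed $r$, we have $D_1(r\mu_*)\le\max(1,1/r)\,m$.

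\subsection{Auxiliary lemmas on the random weights}

Let $\Top w(\theta)=\ip{w}{\sigma(\,\cdot\,;\theta)}$ for $w\in L^2(\nu)$, and define $\Top_>$ in the same way from $\sigma_>$. Put $\hat\Hop=N^{-1}\sum_j\sigma(\,\cdot\,;\theta_j)\otimes\sigma(\,\cdot\,;\theta_j)$. By Cauchy--Schwarz and H\"older, $\ip h{\Top_>w}^2\le\|w\|_2^2\|U_>\|_4\|h\|_{4/3}^2$. Consequently
\begin{equation}\label{eq:TT}
\|\Top_>w\|_4^2\le\|U_>\|_4\|w\|_2^2,\qquad\text{and also}\qquad \|\Top_>w\|_2^2\le\sup_{k\notin S}s_k\cdot\|w\|_2^2 .
\end{equation}
We write $g_{a,>}=g_a-\proj g_a=N^{-1/2}\sum_ja_j\sigma_>(\,\cdot\,;\theta_j)$.

\begin{lemma}[The span of the random features]\label{lem:span}
Let Assumption \ref{ass:main} hold.
\begin{itemize}
\item[(i)] Under (c1), $\sup_{|a|\le1}\|g_{a,>}\|_4^2=\OP(\mu_*)$.
\item[(ii)] Under (c2), $\|\tilde\ell_{r\mu_*}\|_q=O(\Gamma)$ for fixed $r$. If also $N>n$, then $\sup_{|a|\le1}\|g_{a,>}\|_2^2=\oP(\mu_*)$.
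\item[(iii)] Assume (c2) and $n>N$. Let $G(x)$ be the supremum of $[\proj(bf-g_a)](x)^2+g_{a,>}(x)^2$ over all $(a,b)\in\R^{N+1}$ with $\|bf-g_a\|_2\le1$ and $\mu_*|a|^2\le1$. Conditionally on the weights, $\E\max_{i\le n}G(x_i)=\oP(n/\log n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $u_j=a_j\sigma_>(x;\theta_j)$ and $\pi_r=\sum_ju_j^r$. Let $W$ be the sum of $u_iu_ju_ku_l$ over ordered quadruples of distinct indices. Newton's identity reads
\[
W=\pi_1^4-6\pi_1^2\pi_2+3\pi_2^2+8\pi_1\pi_3-6\pi_4 .
\]
Since $|\pi_3|\le\pi_2^{3/2}$ and $\pi_4\le\pi_2^2$, Young's inequality gives $\pi_1^4\le2W+C\pi_2^2$. For $|a|\le1$, Minkowski's inequality gives $\E_x\pi_2^2\le\max_j\|\sigma_>(\,\cdot\,;\theta_j)\|_4^4=\OP(N^2\mu_*^2)$.

Next, $|\E_xW|\le(\sum T_{ijkl}^2)^{1/2}$, where the sum is over distinct indices and
\[
T_{ijkl}=\E_x[\sigma_>(x;\theta_i)\sigma_>(x;\theta_j)\sigma_>(x;\theta_k)\sigma_>(x;\theta_l)].
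\]
By Fubini's theorem, $\E T_{ijkl}^2=\|H_>\|_4^4=O(\mu_*^4)$. Hence $\E_x\pi_1^4=\OP(N^2\mu_*^2)$ uniformly over $|a|\le1$. This is the claim, because $g_{a,>}=\pi_1/\sqrt N$.

(ii) Let $\mu=r\mu_*$. By Minkowski's inequality and hypercontractivity, the indices in $S$ contribute at most $CD_1(\mu)$ to $\|\tilde\ell_\mu\|_q$. The other indices contribute a function bounded by $\|\sigma_>(\,\cdot\,;\theta)\|_2^2/\mu$, whose $L^q$ norm is at most $\|\sigma_>\|_{2q}^2/\mu$. This proves the first claim.

If $N>n$, it follows that $\E\max_j\tilde\ell_{\mu_*}(\theta_j)\le CN^{1/q}\Gamma=o(N/\log N)$. So (R) holds, with $N$ samples, for $\xi(w)=\Top w(\theta)$, $P(w)=\mu_*\|w\|_2^2$ and $p=0$. Proposition \ref{prop:main} gives $\hat\Hop\preceq\Hop+\oP(1)(\Hop+\mu_*)$. The supremum in (ii) equals $\|(I-\proj)\hat\Hop(I-\proj)\|$, which is therefore $\oP(\mu_*)$.

(iii) The functions $\proj(bf-g_a)$ have norm at most $1$ and lie in a subspace of the range of $\proj$ of dimension at most $N+1$. If $(e_k)$ is an orthonormal basis of this subspace, then
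\[
G(x)\le\sum_ke_k(x)^2+\frac1{N\mu_*}\sum_j\sigma_>(x;\theta_j)^2 .
\]
Hence $\|G\|_q=\OP(\Gamma)$, and $\E\max_iG(x_i)\le n^{1/q}\|G\|_q$.
\end{proof}

\begin{lemma}[Effect of finite width]\label{lem:width}
Let Assumption \ref{ass:main} hold. Let $\mu=r\mu_*$ with $r$ fixed, and suppose $\beta:=1-D_1(\mu)/N\ge c$.
\begin{itemize}
\item[(i)] $\min_a\{\|f-g_a\|_2^2+\beta\mu|a|^2\}=(1+\oP(1))F_1(\mu)$.
\item[(ii)] Assume (c1), or (c2) and $N>n$. For $x\sim\nu$ independent of the weights,
\[
\hat\ell(x):=\sup\{g_a(x)^2:\ \|g_a\|_2^2+\beta\mu|a|^2\le1\}=D_1(\mu)+\oP(n).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Both parts apply Proposition \ref{prop:main} to the $N$ weights, with $p=1-\beta$.

(i) Take $\xi(w)=\Top w(\theta)$ and $P(w)=\mu\|w\|_2^2$. The leverage is $\tilde\ell_\mu(\theta)$. Condition (U) follows from Assumption \ref{ass:main}(a),(b) and \eqref{eq:TT}. The forms $Q$ and $\hat Q$ have operators $\Hop+\mu$ and $\hat\Hop+\beta\mu$. Taking $L=\ip f\cdot$ (the case $f=0$ is trivial), we get
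\[
\beta\mu\ip f{(\hat\Hop+\beta\mu)^{-1}f}=(1+\oP(1))\,\mu\ip f{(\Hop+\mu)^{-1}f}.
\]
The left side is the minimum in (i).

(ii) Condition on $x$ and treat $\sigma(x;\theta)$ as a label. On $L^2(\nu)\oplus\R$, take
\[
\xi(w,b)=b\,\sigma(x;\theta)-\Top w(\theta),\qquad P(w,b)=\mu\|w\|_2^2+n\mu b^2,\qquad L(w,b)=b .
\]
Let $h=(\sigma(x;\theta_j))_{j\le N}$. Then $\hat\ell(x)=h^\sT(\bU+N\beta\mu)^{-1}h$. The formula for the optimal value of a ridge regression gives
\[
\min_{b=1}\hat Q=\beta\mu\,(\hat\ell(x)+n),\qquad \min_{b=1}Q=\mu\,(\ell_\mu(x)+n).
\]
So Proposition \ref{prop:main}(b) and Assumption \ref{ass:main}(b) give the claim, once we check (U) or (R).

If $Q(w,b)\le1$, then, as a function of $\theta$,
\[
\xi=\proj\xi+b\,\sigma_>(x;\,\cdot\,)-\Top_>w,\qquad \|\proj\xi\|_2\le1,\quad b^2\le\frac1{n\mu},\quad\|w\|_2^2\le\frac1\mu .
\]
Under (c1), each of the three terms has $L^4$ norm $\OP(1)$, by Assumption \ref{ass:main} and \eqref{eq:TT}. With \eqref{eq:add}, this proves (U). Under (c2), we use $|\Top_>w(\theta)|\le\|w\|_2\|\sigma_>(\,\cdot\,;\theta)\|_2$ to see that each term has $L^{2q}$ norm $\OP(\sqrt\Gamma)$. By \eqref{eq:add} and Lemma \ref{lem:span}(ii), the leverage has $L^q$ norm $\OP(\Gamma)$. As $N>n$, we also have $p\to0$, and (R) follows.
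\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a) in the regularized regime}\label{app:reg}

We may assume $\eta\le2$ and $0<\cE<\infty$. By scaling $f$ and $\noise$, we take $\cE=1$. For $t\ge0$, define the perturbed objective
\[
\Phi(t)=\min_a\Big\{\frac1n\sum_{i\le n}(y_i-g_a(x_i))^2+\frac\lambda n|a|^2+t\|f-g_a\|_2^2\Big\}.
\]
We will compute $\Phi$ near $0$, and recover $\RF$ as its derivative.

It is convenient to parametrize $t$ by $s\in[0,s_0]$, where $s_0$ is a small constant. Set $\mu=e^{-s}\mu_*$ and
\[
\beta=1-\frac{D_1(\mu)}N,\qquad A=\frac{\lambda}{n\beta\mu},\qquad\alpha=\frac{A}{A+D_1(\mu)/n},\qquad t(s)=A-\alpha .
\]
At $s=0$, Eq.~\eqref{eq:mu} gives $A=\alpha=1-D_1/n$, so $t(0)=0$. Both $A$ and $D_1(\mu)$ increase with $s$, so $t(s)\ge0$. By (I) and $D_1(\mu)\le e^sD_1(\mu_*)$, the numbers $\alpha,\beta,A$ lie between two positive constants if $s_0$ is small.

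\step{Step 1. The value of the objective.}
Fix $s$ and condition on the weights. We apply Proposition \ref{prop:main} to the $n$ samples, on $\R^{N+1}$, with $p=1-\alpha$, $L(a,b)=b$ and
\[
\xi(a,b)=by-g_a(x),\qquad \alpha P(a,b)=\frac\lambda n|a|^2+t(s)\|bf-g_a\|_2^2+b^2 .
\]
Then $\min_{b=1}\hat Q=\Phi(t(s))+1$, and
\begin{equation}\label{eq:Q}
\alpha Q(a,b)=(1+\alpha\noise^2)b^2+A\big(\|bf-g_a\|_2^2+\beta\mu|a|^2\big).
\end{equation}
If $Q(a,b)\le1$, then $|b|$, $\|bf-g_a\|_2$ and $\mu_*|a|^2$ are bounded. Write
\[
\xi(a,b)=\proj(bf-g_a)+bf_>+b\varepsilon-g_{a,>}.
\]
The first three terms are bounded in $L^{2+\eta}$.

Suppose that (c1) holds, or that (c2) holds and $N>n$. By Lemma \ref{lem:span}, the last term is $\OP(1)$ in $L^4$ or $\oP(1)$ in $L^2$. The leverage on the hyperplane $b=0$ is $(\alpha/A)\hat\ell(x)$. By Lemma \ref{lem:width}(ii), it equals
\[
\alpha D_1(\mu)/A+\oP(n)=pn+\oP(n).
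\]
With \eqref{eq:add}, this proves (U).

Suppose instead that (c2) holds and $n>N$. Then $p\le D_1(\mu)/(An)\to0$, and the leverage is at most $C(G(x)+f_>(x)^2+\varepsilon^2)$. The expected maximum of $f_>^2+\varepsilon^2$ over the sample is $O(n^{2/(2+\eta)})$. So (R) follows from Lemma \ref{lem:span}(iii).

In all cases, Proposition \ref{prop:main}(b), Eq.~\eqref{eq:Q} and Lemma \ref{lem:width}(i) give
\begin{equation}\label{eq:Phi}
\Phi(t(s))=\Psi(s)+\oP(1),\qquad\Psi(s):=\alpha\noise^2+AF_1(\mu).
\end{equation}
Proposition \ref{prop:main}(a), used at $s=0$ and $b=0$, gives $K=\OP(1)$ such that
\begin{equation}\label{eq:iso}
\|g_a\|_2^2\le K\Big(\frac1n\sum_{i\le n}g_a(x_i)^2+\frac\lambda n|a|^2\Big)\qquad\text{for all }a .
\end{equation}

\step{Step 2. The risk as a difference quotient.}
Evaluating the objective at $\hat a_\lambda$ gives $\Phi(t)\le\Phi(0)+t\RF$. By \eqref{eq:iso}, the unperturbed objective at $\hat a_\lambda+a$ is at least $\Phi(0)+\|g_a\|_2^2/K$. Hence
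\[
\Phi(t)-\Phi(0)\ge\min_{g\in L^2}\big\{\|g\|_2^2/K+t\|f-g_{\hat a_\lambda}-g\|_2^2\big\}=\frac{t\RF}{1+Kt}.
\]
For $t>0$ we have thus shown
\begin{equation}\label{eq:sand}
\frac{\RF}{1+Kt}\le\frac{\Phi(t)-\Phi(0)}t\le\RF .
\end{equation}

\step{Step 3. The deterministic derivative.}
Let primes denote derivatives in $s$. We have $D_1'=D_1-D_2$ and $F_1'=F_2-F_1$. At $s=0$, where $A+D_1/n=1$,
\[
\frac{A'}A=1+\frac{D_1-D_2}{N-D_1}=\frac1{1-\chi},\qquad
\alpha'=\frac{A'D_1-A(D_1-D_2)}n=A'\Upsilon .
\]
Therefore
\[
t'(0)=A'(1-\Upsilon),\qquad \Psi'(0)=A'\big(\Upsilon\noise^2+\chi F_1+(1-\chi)F_2\big),
\]
and $\Psi'(0)/t'(0)=\sR$. Moreover $A'\ge A\ge c$ and $1-\Upsilon\ge1-D_1/n\ge c$.

The first two derivatives in $s$ of $x/(x+\mu)$ and $\mu/(x+\mu)$ are bounded by constant multiples of these functions. So $D_1/m$ and $F_1$ have bounded first and second derivatives on $[0,s_0]$, and the same is true of $t(s)$ and $\Psi(s)$. For small $s$ it follows that $t(s)\asymp s$ and
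\[
\frac{\Psi(s)-\Psi(0)}{t(s)}=\sR+O(s),\qquad \sR=O(1).
\]

\step{Step 4. Conclusion.}
Combine the last display with \eqref{eq:Phi} and \eqref{eq:sand}. For each small fixed $s>0$, we obtain $|\RF-\sR|\le Cs(1+K)+\oP(1)$. Neither $C$ nor $K$ depends on $s$, so $\RF-\sR\to0$ in probability. \qed

\subsection{Proof of Theorem \ref{thm:main}(a) in the self-regularized regime}\label{app:self}

Assume (II) and keep the normalization $\cE=1$. By the previous section we may suppose $\lambda=o(n\mu_*)$. Since $1-D_1/M\ge c$, this means that $D_1(\mu_*)/m\to1$.

\step{Step 1. A nearby regularized problem.}
For fixed $\eps\in(0,1]$, let $\mu_\eps=(1+\eps)\mu_*$. Let $\lambda_\eps>\lambda$ be the ridge parameter that corresponds to $\mu_\eps$ in \eqref{eq:mu}. Comparing term by term,
\[
\frac\eps2(D_1-D_2)(\mu_*)\le D_1(\mu_*)-D_1(\mu_\eps)\le\eps D_1(\mu_*).
\]
Since $D_2\le(1-c)m$, for large $d$ and with constants independent of $\eps$,
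\begin{equation}\label{eq:eps}
1-D_1(\mu_\eps)/m\asymp\eps,\qquad\lambda_\eps\asymp\eps\,n\mu_* .
\end{equation}
So Assumption \ref{ass:main} and (I) hold at $\lambda_\eps$, where $\cE$ is at most $2$. By Section \ref{app:reg}, the test error at $\lambda_\eps$ is $\sR_\eps+\oP(1)$, where $\sR_\eps$ denotes \eqref{eq:R} at $\mu_\eps$.

We claim that $\sR_\eps=\sR+O(\eps)$. The quantities $D_r/m$ and $F_r$ change by $O(\eps)$, so it suffices to bound the denominators in \eqref{eq:R}. We have $N-D_2\ge cN$ and
\begin{equation}\label{eq:ups}
n(1-\Upsilon)=n-D_1+(1-\chi)(D_1-D_2).
\end{equation}
If $n>N$, this is at least $n-N\ge cn$. If $n<N$, then $1-\chi\ge1-D_1/N\ge c$, so it is at least $c(n-D_2)\ge c^2n$. The same bounds hold at $\mu_\eps$, which proves the claim.

\step{Step 2. The smallest singular value of $\bZ$.}
We show that the $m$-th singular value of $\bZ$ satisfies
\begin{equation}\label{eq:smin}
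\sigma_m(\bZ)^2\ge nN\mu_*/K_1,\qquad K_1=\OP(1).
\end{equation}
This claim, Assumption \ref{ass:main} and (II) are invariant under exchanging covariates and weights while keeping $\mu_*$. We may therefore assume $n>N$.

Condition on weights for which $\bU\succeq cN\mu_*I$. Take $\xi(a)=g_a(x)$ and $P=0$, so that
\[
Q(a)=a^\sT\bU a/N\ge c\mu_*|a|^2,\qquad\hat Q(a)=|\bZ a|^2/(nN).
\]
Then \eqref{eq:smin} follows from Proposition \ref{prop:main}(a), whose hypotheses we now check. Under (c2), Lemma \ref{lem:span}(iii) gives (R) with $p=0$.

Under (c1), Assumption \ref{ass:main}(a) and Lemma \ref{lem:span}(i) give $\|g_a\|_4=\OP(1)$ uniformly over $Q(a)\le1$. The leverage is $h^\sT\bU^{-1}h$, with $h=(\sigma(x;\theta_j))_j$. Apply Lemma \ref{lem:width}(ii) at $\mu_\eps$, where $\beta\asymp\eps$ by \eqref{eq:eps}. Since $N\beta\mu_\eps I\preceq C\eps\,\bU$,
\[
h^\sT\bU^{-1}h\le(1+C\eps)\,h^\sT(\bU+N\beta\mu_\eps)^{-1}h\le(1+C\eps)N+\oP(n).
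\]
For a small fixed $\eps$, we have $(1+C\eps)N\le(1-c')n$. So the one-sided form of (U) holds with $p=1-c'$.

\step{Step 3. Comparison of the estimators.}
Let $\hat\bU=\bZ^\sT\bZ/(nN)$. Its nonzero eigenvalues are at least $\mu_*/K_1$. Both $\hat a_\lambda$ and $\hat a_{\lambda_\eps}$ lie in its range, and on this range
\[
\Delta:=\hat a_\lambda-\hat a_{\lambda_\eps}=\frac{\lambda_\eps-\lambda}n\Big(\hat\bU+\frac\lambda n\Big)^{-1}\hat a_{\lambda_\eps}.
\]
Eq.~\eqref{eq:iso}, applied at $\lambda_1$, gives $\|g_a\|_2^2\le K_2\,a^\sT(\hat\bU+\mu_*)a$ for all $a$, with $K_2=\OP(1)$. Therefore
\[
\|g_\Delta\|_2^2\le CK_2(K_1+K_1^2)\,\eps^2\mu_*|\hat a_{\lambda_\eps}|^2 .
\]
By \eqref{eq:Phi} at $\lambda_\eps$, we have $(\lambda_\eps/n)|\hat a_{\lambda_\eps}|^2\le\Phi(0)\le2+\oP(1)$. Using \eqref{eq:eps}, we conclude that $\|g_\Delta\|_2^2\le C\eps K_2(K_1+K_1^2)$ with probability tending to one. Here $C,K_1,K_2$ do not depend on $\eps$. Combining this with Step 1 and letting $\eps\to0$ gives $\RF-\sR\to0$ in probability. \qed

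\subsection{Proof of Theorem \ref{thm:main}(b)}

The hypotheses imply $D_1(\mu_*)/m\to1$. Define $\mu_\eps$ and $\lambda_\eps>\lambda$ as above. The first relation in \eqref{eq:eps} still holds, so (I) holds at $\lambda_\eps$. Since $(1-\chi)(D_1-D_2)\le N-D_1$, Eq.~\eqref{eq:ups} gives $1-\Upsilon\le2\eps+o(1)$ at $\mu_\eps$. By part (a), the test error at $\lambda_\eps$ for the target $0$ is at least $\noise^2(1/(2\eps)-1-\oP(1))$.

Given the covariates and weights, $\hat a_\lambda$ is Gaussian with covariance $(\noise^2/n)\hat\bU(\hat\bU+\lambda/n)^{-2}$, which decreases with $\lambda$. Anderson's inequality \cite{And} states that shifting a centered Gaussian vector, or increasing its covariance, can only decrease the probability of a centered ball. Hence $\RF$ stochastically dominates the test error at $\lambda_\eps$ for the target $0$. Let $\eps\to0$. \qed

\section{Proofs of the applications}

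\subsection{Proof of Corollary \ref{cor:nogap}}

By (M5), $m\ge D_1(\mu_*)\ge\kappa/(s_{k_0+1}+\mu_*)$. So $\mu_*\ge(1-o(1))\kappa/m$ and $s_{k_0+1}=o(\mu_*)$. Since $k_0=o(m)$, for every fixed multiple $\mu'$ of $\mu_*$,
\begin{equation}\label{eq:flat}
D_1(\mu')=\kappa/\mu'+o(m),\qquad D_2(\mu')=o(m).
\end{equation}

We check Assumption \ref{ass:main}. Point (a) is (M1). By (M3), $\Gamma\le Cm^{1+2\delta_0}$, so (c2) holds, and $M/m\to\infty$. On the side with $M$ points, (b) follows from Markov's inequality. On the side with $m$ points, the indices $k\le k_0$ contribute $\oP(m)$ to the leverage score, and the others contribute $(1+\oP(1))\kappa/\mu'$ by (M4). This proves (b).

If $m\mu_*\ge3\kappa$, then $D_1(\mu_*)\le m/2$ for large $d$, and (I) holds. Otherwise we use \cite[Theorem 6(a)]{MMM}. It states that, under (M1), (M2) and (M5), the $m\times m$ matrix of the kernel truncated to $k>k_0$ has off-diagonal part of operator norm $\oP(\kappa)$. By (M4), the full kernel matrix is then at least $(1-\oP(1))\kappa I$. So (II) holds.

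Eqs.~\eqref{eq:mu} and \eqref{eq:flat} give $\mu_*=(1+o(1))(\lambda/n+\kappa/m)$. If $n<N$, then $\chi\le D_1/N\to0$ and $\Upsilon\to0$. If $N<n$, then $\Upsilon\le N/n\to0$ and $\chi=\kappa/(N\mu_*)+o(1)$. Finally, (M1) gives $\|f_>\|_{2+\eta}\le\|\proj_{>k_0}f\|_{2+\eta}+C\|f\|_2$. The claim now follows from Theorem \ref{thm:main}(a). \qed

\subsection{Proof of Theorem \ref{thm:sphere}}\label{app:sphere}

We may assume that $L$ is an integer and $\delta\le1$. Let $J=\{k:B_k\ge m^{1+\delta}\}$ and $\kappa=\sum_{k\in J}\bar s_kB_k\ge c$. Since $\bar s_kB_k\le\|\sigma\|_2^2\le C$, we have $\bar s_k=o(1/m)$ uniformly on $J$. The inequality $m\ge D_1(\mu_*)\ge\kappa/(\mu_*+o(1/m))$ then shows that $\mu_*\ge c/m$.

\step{Step 1. Checking Assumption \ref{ass:main}.}
Let $S$ index the harmonics of degree at most $4L$ and, on the hypercube, also those of degree at least $d-4L$. On polynomials of bounded degree, each $L^p$ norm with $2\le p<\infty$ is comparable to the $L^2$ norm, uniformly in $d$ \cite{Bon,Bec}. Harmonics of degree $d-k$ on the hypercube are harmonics of degree $k$ multiplied by $\prod_ix_i$, which has modulus one. So (a) holds. The leverage scores are constant by symmetry, so (b) holds.

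Degrees outside $S$ have $B_k\ge cd^{4L+1}$. Hence $\|H_>\|_2^2\le Cd^{-4L-1}$, while $\|H_>\|_\infty\le C$. It follows that $\|H_>\|_4^4=o(m^{-4})$, and $U_>=H_>$. The norms $\|\sigma_>(x;\,\cdot\,)\|_4$ and $\|\sigma_>(\,\cdot\,;\theta)\|_4$ are constant, and by (a) they are at most $C\|\sigma\|_4$. This proves (c1).

\step{Step 2. Checking Assumption \ref{ass:stab}.}
If $m\mu_*\ge2\|\sigma\|_2^2$, then $D_1(\mu_*)\le m/2$ and (I) holds. This cannot happen in part (b), where $\lambda/(n\mu_*)\to0$. Otherwise $\mu_*\asymp1/m$, and $\lambda\ge c\,n/m$ again implies (I). In general the degrees in $J$ give $D_1-D_2\ge c/\mu_*\ge c'm$, so $D_2\le(1-c')m$. Part (b) now follows from Theorem \ref{thm:main}(b).

For (II) it remains to bound the $m\times m$ kernel matrix from below. It dominates the contribution of the degrees in $J$, whose diagonal is $\kappa I$. The degrees outside $S$ belong to $J$, and their off-diagonal part has Frobenius norm $\OP(m\|H_>\|_2)=\oP(1)$.

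Boundedly many degrees in $J$ remain, and we use the following case of \cite[Proposition 4]{MMM}. Consider a space of dimension $B\ge m^{1+\delta}$ on which every $L^p$ norm, $2\le p<\infty$, is comparable to the $L^2$ norm uniformly in $d$, and let $\Pi$ be its reproducing kernel. Then the off-diagonal part of $(\Pi(x_i,x_j)/B)_{i,j\le m}$ has expected operator norm $o(1)$. So the kernel matrix is at least $(\kappa-\oP(1))I$, and (II) holds when $|N/n-1|\ge c$.

\step{Step 3. Targets satisfying the Lindeberg condition.}
Repeat Sections \ref{app:reg} and \ref{app:self} with the normalization $\|f\|_2^2+\noise^2\le1$. The norm $\|f_>\|_{2+\eta}$ was used only to check the hypotheses of Proposition \ref{prop:main} in Step 1 of Section \ref{app:reg}. We verify (W) there directly, conditionally on the weights.

If $Q(a,b)\le1$, then $\|g_a\|_2\le C$. So $\xi(a,b)=bf+\xi'$, where $\xi'=b\varepsilon-g_a$ has $\|\xi'\|_4=\OP(1)$ uniformly, and $b^2\le P(a,b)\le1$. If $Q=1$ and $P\le c$ with $c$ small, then $\|\xi'\|_2\ge1/2$. The Paley--Zygmund inequality bounds $\P(|\xi'|\ge1/4)$ from below, whereas $\P(|bf|\ge1/8)\le64c$. Taking $c$ small enough gives the second part of (W).

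Let $\Delta=\min\{1,\xi^2/n+e\}$. As before, $\E\Delta=\oP(1)$ uniformly, so $\E[\xi'^2\Delta]=\oP(1)$ by Cauchy--Schwarz. Put $\varphi(u)=u\min(1,u/n)$ and note that $u\min(1,v/n)\le\varphi(u)+\varphi(v)$ for $u,v\ge0$. With $e_0=|\hat\ell(x)-D_1(\mu)|/n$, Eq.~\eqref{eq:add} gives
\[
\E[f^2\Delta]\le C\,\E[f^2\min(1,e_0)]+C\,\E\varphi(f^2)+C\sup_{Q\le1}\E[\xi'^4]/n .
\]
The second term vanishes by \eqref{eq:lind}, and the third is $\oP(1)$. By symmetry, the average of $\min(1,e_0)$ over the weights does not depend on $x$, and it tends to $0$ by Lemma \ref{lem:width}(ii). By Fubini's theorem, the first term is $\oP(1)$. Hence $\omega=\oP(1)$, which completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:krr}}

KRR is ridge regression over $a\in\ell^2$, with $g_a=\sum_ka_k\sqrt{s_k}\,\psi_k$. Follow Appendix \ref{app:main} with this definition and $\beta=1$. Part (i) of Lemma \ref{lem:width} is then an identity. In part (ii) we have $\hat\ell=\ell_\mu$, so it is Assumption \ref{ass:main}(b). Lemma \ref{lem:span} is replaced by the bounds
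\[
\|g_{a,>}\|_4^2\le\|H_>\|_4|a|^2,\qquad\|g_{a,>}\|_2^2\le\sup_{k\notin S}s_k\cdot|a|^2,
\]
which are proved as in \eqref{eq:TT}. Thus (U) holds in Step 1 of Section \ref{app:reg}, and the other steps there are unchanged. In Section \ref{app:self}, $\hat\bU$ becomes the operator of the form $n^{-1}\sum_ig_a(x_i)^2$. Its nonzero eigenvalues are those of $\bH/n$, so the conclusion of Step 2 is part of (II). Steps 1 and 3 apply as written. \qed

\end{document}
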